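\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\DontPrintSemicolon

\title{Edge-Private Matching Kernels\\from One Stopping Time per Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching kernel is a subgraph of small degree that still contains a large matching. Dinitz, Li, Liu, and Zhou proved that the vertices of a graph can agree on such a subgraph while publishing only edge-differentially-private messages. Once the capacity $b$ is of order $\log(n/\rho)/(\eta\eps)$, their subgraph approximates both the maximum $b$-matching and the maximum matching within a factor $2+\eta$, except with probability $\rho$. We give a short, self-contained proof of this theorem with smaller constants. Pairs of vertices are offered on a public schedule, and each vertex announces only when it stops accepting them. This removes the proposers and the private subset-selection mechanism of the original proof. Privacy is read off from a product formula, and the approximation bounds need no edge coloring. A round-robin schedule gives $n$ rounds and an $O(n\log n)$-bit transcript. A random schedule gives the geometric-mask part of the theorem and lowers its number of rounds from $O(n)$ to $O(\log n/\eta)$.
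\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that each vertex of a graph $G$ knows its own neighbors and may keep at most $b$ of them. Without privacy, a greedy rule does well: go through the edges, and keep each one unless an endpoint is already full. Publishing the kept edges, however, exposes part of $G$. \citet{dllz} instead publish a differentially private set $C$ of \emph{candidate pairs}, which need not be edges, and let each vertex keep its true edges in $C$. Their main theorem says that this loses almost nothing against the greedy guarantee once $b$ is logarithmic. We ask: \emph{Can the greedy rule itself be run privately?}

\paragraph{The original argument.}
In the protocol of \citeauthor{dllz}, vertices take turns proposing a star of candidates. A receiver gains at most one edge per turn, so a noisy threshold can tell it when to stop. The proposer may gain many edges at once. It therefore runs a second private mechanism, which searches nested public sets for one that fits its remaining capacity. The proof has to show that this search is feasible, makes progress, treats empty and default outcomes correctly, and can be interleaved with the receivers' tests.

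\paragraph{Main idea: offer matchings instead of stars.}
The second mechanism is needed only because pairs are grouped into stars. Group them instead into $n$ matchings, as in a round-robin tournament. Now \emph{every} vertex gains at most one edge per round, and its only decision is when to retire. A pair becomes a candidate if neither endpoint has retired before its round. Thus every omitted edge touches a retired vertex by construction.

\paragraph{What remains to be proved?}
We show that retirement times are private (Lemma~\ref{lem:privacy}), that vertices retire close to capacity (Lemma~\ref{lem:accuracy}), and that this implies both approximations (Lemma~\ref{lem:structural}). The geometric variant uses the same protocol and the same lemmas, with one extra estimate for the growth of a degree in one round (Lemma~\ref{lem:growth}). No theorem on privacy or matchings is used as a black box.

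\subsection{Related work}\label{sec:related}
The theorem is due to \citet[Theorem~3]{dllz}, and theirs is the only earlier proof we know. From them we take the strategy of saturating an endpoint of each omitted edge and the use of public random masks with geometrically spaced densities. Their output model builds on \citet{gupta2010} and \citet{hsu2016}. One persistent threshold per vertex, which they also use, comes from \citet{dhulipala2023}. Our stopping rule is not a new mechanism: it has the same law as AboveThreshold with Gumbel noise, whose closed form and privacy for monotone queries are due to \citet[Lemmas~3.2 and~3.3]{durfee2023}. We sample that law with a single random number.

Kernels were introduced by \citet{bhi2015}. Their $(2+\eta)$-approximation property was proved by \citet{bhn2016} and \citet[Lemma~2.4]{arar2018} using Vizing's theorem. We obtain the same bound as \citeauthor{arar2018} by adapting the classical proof of the Tutte--Berge formula through Gallai's lemma \citep[Section~24.1]{schrijver2003}. \citet{balachandran2009} use that lemma similarly, to bound the edge count in terms of degree and matching number. Our random schedule is a sampled analogue of fractional matching algorithms that raise edge weights geometrically and freeze full vertices; see, for example, \citet{ghaffari2018}.

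\section{Model and Main Guarantee}\label{sec:model}
The input is a simple graph $G$ on the public vertex set $V=\{1,\ldots,n\}$, where $n\ge2$. An edge set $F$ is also viewed as a graph on $V$, with degrees $d_F(v)$ and maximum degree $\Delta(F)$. Let $\nu_c(G)$ be the largest size of a set $F\subseteq E(G)$ with $\Delta(F)\le c$, and let $G-S$ be $G$ with the vertices of $S$ deleted. The parameters $0<\eps\le1$, $0<\rho<1/4$, $0<\eta\le1$, and the integer capacity $b$ are public. Unmarked logarithms are natural.

\begin{definition}[Local edge privacy and decoding]
In a local protocol, each vertex computes its messages from its neighbor list, its own randomness, and the public history. The protocol is \emph{pure $\eps$-LEDP} if adding or deleting one edge changes the probability of any set of transcripts by a factor of at most $e^\eps$. The transcript includes all public randomness. It determines a candidate set $C\subseteq\binom V2$, and the \emph{selected graph} is $M=E(G)\cap C$. Each vertex finds its own edges of $M$ privately.
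\end{definition}

\begin{theorem}[Theorem of \citeauthor{dllz}, in a stronger form]\label{thm:main}
Let $L=\log(4n^2/\rho)$ and $D=8L/\eps$. In each of the following cases there is a pure $\eps$-LEDP protocol for which
\begin{equation}\label{eq:main}
 \Delta(M)\le b,\qquad |M|\ge\frac{\nu_b(G)}{2+\eta},\qquad
 \nu_1(M)\ge\frac{\nu_1(G)}{2+\eta}
\end{equation}
hold together with probability at least $1-\rho$.
\begin{enumerate}
\item[(a)] \emph{Round robin.} If $b\ge((2+\eta)D+2)/\eta$, the protocol takes at most $n$ rounds, and its whole transcript can always be encoded in $n\lceil\log_2(n+1)\rceil$ bits.
\item[(b)] \emph{Geometric masks.} If $b\ge66L/(\eta\eps)$, the number of rounds and the number of threshold tests at each vertex are both at most $\min\{n,\,2+13\log n/\eta\}$.
\end{enumerate}
If $b\ge n-1$, the fixed choice $C=\binom V2$ gives \eqref{eq:main} with no privacy loss.
\end{theorem}

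The last assertion is immediate, since then $M=E(G)$. We assume $b<n-1$ from now on.

\paragraph{Recovering the original statement.}
Put $\ell=\log(n/\rho)>2$. \citeauthor{dllz} state (a) with $D$ replaced by
\[
 D_4=\big\lceil(64/\eps)\log(16n(n+2)/\rho)\big\rceil\ge8D,
\]
so their hypothesis implies ours. They add that $b\ge2^{10}\ell/(\eta\eps)$ implies their hypothesis. Indeed, $16n(n+2)/\rho\le(n/\rho)^3$ gives $(2+\eta)D_4+2\le576\ell/\eps+5\le2^{10}\ell/\eps$. Their geometric variant assumes $b\ge2^{13}\log(n/(\eta\rho))/(\eta\eps)$, which implies the hypothesis of (b) because $L\le2\ell$. It promises $O(n)$ rounds and $O(\log n/\eta)$ selection tests per proposer, not counting saturation tests. The bound in (b) covers all tests that a vertex makes.

\section{Private Retirement and the Greedy Construction}\label{sec:construction}
\subsection{One protocol for every public schedule}
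A \emph{schedule} is a sequence of \emph{masks} $P_1,\ldots,P_T\subseteq\binom V2$, with $T\le n$, whose union is $\binom V2$. It is public and is chosen independently of $G$ and of the vertices' randomness. Define a target degree $k$ and a weight function $w$ by
\[
 k=\frac{2(b+1)}{2+\eta},\qquad w(d)=e^{\eps(d-k)/4-L}.
\]
Thus $w$ is increasing, $w(d+1)=e^{\eps/4}w(d)$, $w(k)=e^{-L}$, and $w(k+D)=e^{L}$.

\begin{algorithm}[ht]
\caption{Greedy selection with private retirement}\label{alg:greedy}
\KwIn{Public parameters and schedule $P_1,\ldots,P_T$; private neighbor lists.}
\KwOut{Public candidate set $C$.}
Start with $C=\varnothing$, all vertices active, and $d_0(v)=W_0(v)=0$ for all $v$\;
Each $v$ draws an independent secret $X_v$ with $\Prb[X_v\ge x]=1/(1+x)$ for $x\ge0$\;
\For{$t=1,\ldots,T$}{
 Add to $C$ all pairs of $P_t$ with two active endpoints\;
 \For{each active $v$, in parallel}{
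  Privately compute the degree $d_t(v)$ of $v$ in $E(G)\cap C$\;
  Privately set $W_t(v)=W_{t-1}(v)+w(d_t(v))$\;
  Announce whether $W_t(v)>X_v$; if so, \emph{retire} (become inactive for good)\;
 }
}
\end{algorithm}

Let $\tau_v\in\{1,\ldots,T,\infty\}$ be the round in which $v$ retires, with $\infty$ meaning never. The schedule and the vector $\tau$ determine every announcement, and hence the set $C$ after every round.

\begin{lemma}[Privacy]\label{lem:privacy}
Algorithm~\ref{alg:greedy} is pure $\eps$-LEDP.
\end{lemma}
\begin{proof}
It suffices to treat a fixed schedule, since its law does not depend on $G$. Fix a vector $\tau$. This fixes the successive candidate sets, and we use these sets to define $d_t(v)$ and $W_t(v)$ as functions of $G$ alone. By induction on the rounds, the run produces $\tau$ exactly when, for every $v$, the first $t$ with $W_t(v)>X_v$ is $\tau_v$. The $X_v$ are independent, so the probability of $\tau$ is a product over the vertices. Suppressing $v$, its factor is
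\[
 \frac1{1+W_{t-1}}-\frac1{1+W_t}=\frac{w(d_t)}{(1+W_{t-1})(1+W_t)}
 \quad\text{if }\tau_v=t\le T,
 \qquad \frac1{1+W_T}\quad\text{if }\tau_v=\infty.
\]
Adding an edge to $G$ affects only the factors of its two endpoints. There it raises each $d_j$ by zero or one, so it multiplies each $w(d_j)$ and each $1+W_j$ by a number in $[1,e^{\eps/4}]$. Each of the two factors therefore changes by a ratio in $[e^{-\eps/2},e^{\eps/4}]$, and the product by a ratio in $[e^{-\eps},e^{\eps}]$.
\end{proof}

\begin{lemma}[Accuracy]\label{lem:accuracy}
With probability at least $1-\rho/2$, the following hold for all $v$ and $t$. If $v$ retires in round $t$, then $d_t(v)>k$. If $v$ is active at the start of round $t$, then $d_{t-1}(v)<k+D$.
\end{lemma}
\begin{proof}
We have $\Prb[X_v<x]\le x$ and $\Prb[X_v\ge x]\le1/x$. So $ne^{-L}\le X_v<e^L$ for all $v$, except with probability $n(n+1)e^{-L}\le\rho/2$. Assume these bounds. Degrees never decrease and $t\le n$, so a vertex retiring in round $t$ has
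\[
 n\,w(d_t(v))\ge W_t(v)>X_v\ge n\,w(k).
\]
A vertex active at the start of round $t\ge2$ has $w(d_{t-1}(v))\le W_{t-1}(v)\le X_v<w(k+D)$. For $t=1$, use $d_0(v)=0$.
\end{proof}

\subsection{From retirement to both approximation guarantees}
We need one fact about matchings. Appendix~\ref{app:matching} proves it by deleting one vertex at a time.

\begin{lemma}[Matching inequality]\label{lem:matching}
If a simple graph $H$ has maximum degree at most $b$, then every vertex set $S$ satisfies
\begin{equation}\label{eq:matching}
 2\nu_1(H)\ge\nu_1(H-S)+\sum_{v\in S}\frac{d_H(v)}{b+1}.
\end{equation}
\end{lemma}

\begin{lemma}[The degree bound is enough]\label{lem:structural}
On the event of Lemma~\ref{lem:accuracy}, if $\Delta(M)\le b$, then all of \eqref{eq:main} holds.
\end{lemma}
\begin{proof}
Let $S$ be the set of retired vertices. Each has $M$-degree at least $k$. Every pair is offered in some round, so $G-S=M-S$. A subgraph of maximum degree at most $c$ has at most $c|S|$ edges touching $S$, and hence
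\begin{equation}\label{eq:upper}
 \nu_c(G)\le\nu_c(M-S)+c|S|\qquad\text{for every integer }c\ge1.
\end{equation}
Summing the degrees of $M$, and applying Lemma~\ref{lem:matching} to $M$, give respectively
\begin{equation}\label{eq:lower}
 2|M|\ge|E(M-S)|+k|S|,\qquad
 2\nu_1(M)\ge\nu_1(M-S)+\frac{k}{b+1}|S|.
\end{equation}
Put $\kappa=k/(b+1)=2/(2+\eta)\le1$. By \eqref{eq:upper} with $c=b$ and $c=1$, the two right sides are at least $\kappa\nu_b(G)$ and $\kappa\nu_1(G)$.
\end{proof}

\subsection{Round-robin masks and the stored record}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Run Algorithm~\ref{alg:greedy} with
\[
 P_t=\big\{\{u,v\}\in\tbinom V2:\ u+v\equiv t\pmod n\big\},\qquad t=1,\ldots,n.
\]
These masks cover all pairs, and each is a matching. Since $b-k=(\eta b-2)/(2+\eta)$, the hypothesis on $b$ says exactly that $k+D\le b$. On the event of Lemma~\ref{lem:accuracy}, an active vertex therefore starts each round with degree at most $b-1$. It gains at most one edge, and a retired vertex gains none. Hence $\Delta(M)\le b$, and Lemma~\ref{lem:structural} gives \eqref{eq:main}. Privacy is Lemma~\ref{lem:privacy}. The schedule is deterministic, so the transcript is encoded by $\tau$, whose $n$ entries each take one of $n+1$ values.
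\end{proof}

\subsection{Geometric masks and a logarithmic number of rounds}
To use fewer tests, let the masks grow. Set
\[
 s=\eta/12,\qquad T=1+\lceil\log_{1+s}n\rceil,\qquad
 p_t=\min\{1,(1+s)^{t-1}/n\},
\]
and put each pair into $P_t$ with probability $p_t$, independently over pairs and rounds. This is a schedule under the hypothesis of (b). Indeed, $p_T=1$, and $\log(1+s)\ge s/(1+s)$ gives $T\le2+13\log n/\eta\le b<n$.

Each $p_t$ is at most about $s$ times the sum of its predecessors, while the supply of available edges at a vertex only shrinks. Appendix~\ref{app:growth} turns this into the following bound.

\begin{lemma}[Growth in one round]\label{lem:growth}
For this schedule, with probability at least $1-\rho/4$, all $v$ and $t$ satisfy
\[
 d_t(v)-d_{t-1}(v)\le2s\,d_{t-1}(v)+2L.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The hypothesis gives $\eta b/6\ge11L/\eps\ge D+2L+2/3$. Since also $\eta b/6=2sb$,
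\[
 b-k\ge(\eta b-2)/3\ge D+2sb+2L.
\]
The events of Lemmas~\ref{lem:accuracy} and~\ref{lem:growth} hold together with probability at least $1-\rho$. On them, an active vertex starts each round with degree below $k+D\le b$, and so ends it with degree at most $k+D+2sb+2L\le b$. Lemma~\ref{lem:structural} gives \eqref{eq:main}, and Lemma~\ref{lem:privacy} gives privacy. There are $T$ rounds, with at most one test per vertex in each.
\end{proof}

\section{Discussion}\label{sec:discussion}
\paragraph{What has been removed.}
Table~\ref{tab:compare} compares the two proofs. The shorter one also needs less capacity. For $n=100000$, $\eps=1$, $\eta=0.1$, and $\rho=0.01$, part (a) applies from $b=4895$, against $40886$ in \citet{dllz}.

\begin{table}[ht]
\centering\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Step & \citet{dllz} & This proof\\
\midrule
Mechanisms per vertex & Saturation test and subset selection & One stopping rule\\
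Privacy & Laplace change of variables, then accounting over interleaved calls & One explicit product\\
Saturation & Progress and boundary cases, separately for each mask family & Immediate from Lemma~\ref{lem:accuracy}, for any schedule\\
Edge count & Charging, then Vizing's theorem & A degree sum\\
Matching size & Vizing's theorem, extended to an auxiliary multigraph & An induction with one alternating path\\
\bottomrule
\end{tabularx}
\caption{Ingredients of the two proofs of the main theorem.}\label{tab:compare}
\end{table}

\paragraph{Parallel coordination.}
Part (b) also replaces the separate parallel construction of \citet[Theorem~10]{dllz}. Given an integer benchmark capacity $c\ge1$, take $\eta=1$ and $b=\lceil\max\{3c/2,66L/\eps\}\rceil$. Then $k\ge c$, so \eqref{eq:upper} and \eqref{eq:lower} give $|M|\ge\nu_c(G)/2$. The protocol takes $O(\log n)$ rounds, has degree $O(c+\log(n/\rho)/\eps)$, and preserves the maximum matching within a factor $3$. Their bounds are $O(\log(n/\rho))$ rounds, degree $O(c+\log^2(n/\rho)/\eps)$, and factor $342$. We do not revisit their lower bounds or streaming results.

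\appendix
\section{The Matching Inequality}\label{app:matching}
\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Induct on the number $m$ of vertices. Both sides of \eqref{eq:matching} vanish for $m\le1$ and are additive over components, so assume that $H$ is connected and $m\ge2$.

\emph{Case 1: some vertex $x$ is covered by every maximum matching.} Delete $x$ from $H$ and from $S$. The left side drops by $2$, and the right side drops by at most $2$. Indeed, the terms of the neighbors of $x$ lose at most $b/(b+1)$ in total. The only other loss, at most $1$, is the term of $x$ if $x\in S$, or the change in $\nu_1(H-S)$ if $x\notin S$. The induction hypothesis finishes this case.

\emph{Case 2: every vertex is missed by some maximum matching.} Gallai's lemma says that then no maximum matching misses two vertices. We include its standard proof. Otherwise, choose a maximum matching $A$ and two vertices $u,v$ that it misses, with their distance as small as possible. They are not adjacent, so a shortest path between them has an interior vertex $z$. By minimality, $A$ covers $z$. Let $A'$ be a maximum matching that misses $z$. The component of $z$ in $A\mathbin{\triangle}A'$ is a path starting at $z$ with an edge of $A$. It ends with an edge of $A'$, since $A'$ has no augmenting path. Switching $A$ along this path gives a maximum matching that misses $z$ and covers just one new vertex. It thus misses $z$ and one of $u,v$, which contradicts minimality.

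Hence $2\nu_1(H)\ge m-1$. Every degree $d$ satisfies $d/(b+1)\le d/(d+1)\le1-1/m$. Since also $1/2\le1-1/m$, the right side of \eqref{eq:matching} is at most
\[
 \frac{m-|S|}{2}+|S|\Big(1-\frac1m\Big)\le m-1.\qedhere
\]
\end{proof}

\paragraph{A shortcut given Vizing's theorem.}
A reader who grants that the edges of $H$ split into $b+1$ matchings can skip the induction. One of these matchings covers at least $\sum_{v\in S}d_H(v)/(b+1)$ vertices of $S$, and any maximal matching extending it also covers at least $\nu_1(H-S)$ vertices outside $S$. Color classes are used in this way by \citet[Section~5]{bksw2023}.

\section{Degree Growth under Geometric Masks}\label{app:growth}
\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Fix $v$ and $t$, and write $Y_j=d_j(v)-d_{j-1}(v)$. Let $R_j$ count the edges of $G$ at $v$ that, at the start of round $j$, lie outside $C$ and have two active endpoints. Then $n\ge R_1\ge R_2\ge\cdots$. Summing the geometric series gives $s\sum_{j<t}p_j=((1+s)^{t-1}-1)/n\ge p_t-1/n$. So on every run,
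\[
 Q:=p_tR_t-s\sum_{j<t}p_jR_j\le R_t\Big(p_t-s\sum_{j<t}p_j\Big)\le1.
\]
Condition on all secret thresholds and on $P_1,\ldots,P_{j-1}$. Then $R_j$ is fixed and $Y_j$ is binomial with parameters $R_j$ and $p_j$. For $z>-1$, the conditional mean of $(1+z)^{Y_j}e^{-zp_jR_j}$ is therefore $(1+zp_j)^{R_j}e^{-zp_jR_j}\le1$. Multiply these variables over $j\le t$, taking $z=-s$ for $j<t$ and $z=1$ for $j=t$. Successive conditioning gives
\[
 \E\big[2^{Y_t}(1-s)^{d_{t-1}(v)}e^{-Q}\big]\le1.
\]
Since $Q\le1$, and $1-s\ge4^{-s}$ for $0\le s\le1/2$, we get $\E\big[2^{Y_t-2s\,d_{t-1}(v)}\big]\le e$. By Markov's inequality and $L>4$,
\[
 \Prb\big[Y_t>2s\,d_{t-1}(v)+2L\big]\le e\cdot4^{-L}\le e^{-L}=\frac{\rho}{4n^2}.
\]
A union bound over the at most $n^2$ pairs $(v,t)$ completes the proof.
\end{proof}
\end{document}
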